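# A one-barrier proof of the Kaleta–Sztonyk bound for stable-dominated semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaleta and Sztonyk proved the bound
$$p(t,x,y)\le C_1e^{C_2t}\min\{t^{-d/\alpha},\ t\,\phi(|x-y|)\,|x-y|^{-d-\alpha}\}$$
for Feller semigroups whose symmetric jump kernel is dominated by a tempered stable kernel and is bounded below only through its tails. We give a short proof of the full theorem. A single comparison with an explicit barrier gives the on-diagonal and off-diagonal bounds together. The estimate uses only Taylor's formula, conservation of mass and Gronwall's inequality. The proof also shows that the smoothness assumption on $\phi$ can be dropped.

## 1. The theorem

Let $d\ge1$, $0<\alpha<2$ and $\gamma=d+\alpha$. Let $\phi:[0,\infty)\to(0,1]$ and $f:\mathbb R^d\times\mathbb R^d\to[0,\infty]$ be Borel functions, and put
$$g(x)=\phi(|x|)\,|x|^{-\gamma},\qquad g(0)=\infty .$$
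We write $B_b$ for the bounded Borel functions on $\mathbb R^d$ with the supremum norm, and $C_\infty$ for the continuous functions vanishing at infinity. The hypotheses are those of [KS].

**(A.1)** $f(x,y)\le Mg(x-y)$ for $x\ne y$, where

- (a) $\phi=1$ on $[0,1]$, and $\phi(r)\le c_1\phi(s)$ whenever $|r-s|\le1$;
- (b) $\phi\in C^2(1,\infty)$, and $|\phi'|,|\phi''|\le c_2\phi$ on $(1,\infty)$;
- (c) $\int_{|y|\ge1,\,|x-y|\ge1}g(y)g(x-y)\,dy\le c_3\,g(x)$ for $|x|>2$.

**(A.2)** Either $\alpha<1$, or $f(x,x+\xi)=f(x,x-\xi)$ for all $x,\xi$.

**(A.3)** $f(x,y)=f(y,x)$ for all $x,y$.

**(A.4)** There is $c_4>0$ such that $\displaystyle\int_{|y-x|>r}\frac{f(x,y)}{\phi(|y-x|)}\,dy\ge c_4r^{-\alpha}$ for all $x$ and all $r>0$.

For $\varepsilon>0$ let $f_\varepsilon(x,y)=f(x,y)$ if $|x-y|>\varepsilon$, and $f_\varepsilon(x,y)=0$ otherwise. Put
$$b_\varepsilon(x)=\int f_\varepsilon(x,y)\,dy,\qquad 
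\mathcal A_\varepsilon\psi(x)=\int\big(\psi(y)-\psi(x)\big)f_\varepsilon(x,y)\,dy .$$
The operator $\mathcal A_\varepsilon$ is bounded on $B_b$. For $\psi\in C_c^2$ let $\mathcal A\psi=\lim_{\varepsilon\downarrow0}\mathcal A_\varepsilon\psi$.

**(A.5)** For each $y$, the function $f(\cdot,y)$ is continuous on $\mathbb R^d\setminus\{y\}$.

**(A.6)** As an operator on $C_\infty$, $\mathcal A$ is closable, and its closure generates a strongly continuous contraction semigroup $(P_t)_{t\ge0}$.

**Theorem** (Kaleta–Sztonyk). *Assume (A.1)–(A.4). There are constants $C_1,C_2$, depending only on $d,\alpha,M,c_1,\dots,c_4$, such that the following hold with*
$$W_t(x)=C_1e^{C_2t}\min\{t^{-d/\alpha},\,t\,g(x)\}.$$

*(i) For all $\varepsilon,t>0$, $x\in\mathbb R^d$ and $0\le\psi\in B_b$,*
$$e^{t\mathcal A_\varepsilon}\psi(x)\le e^{-tb_\varepsilon(x)}\psi(x)+\int\psi(y)\,W_t(y-x)\,dy .$$

*(ii) If (A.5) and (A.6) also hold, there is $p:(0,\infty)\times\mathbb R^d\times\mathbb R^d\to[0,\infty)$ such that, for all $t>0$, $x,y\in\mathbb R^d$ and $\psi\in C_\infty$,*
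$$P_t\psi(x)=\int\psi(y)\,p(t,x,y)\,dy,\qquad p(t,x,y)\le W_t(y-x).$$

Part (ii) is the main result of [KS], Theorem 2 there. Part (i) is their Theorem 1, which is stated there for small $\varepsilon$.

## 2. Previous proofs and what is new

**Previous proofs.** Sztonyk [Sz] proved the case $\phi\equiv1$, with $C_2=0$. Kaleta and Sztonyk [KS] extended his method to general $\phi$. Theirs is the only proof I know under these hypotheses.

It expands $e^{t\mathcal A_\varepsilon}$ as a Poisson series of iterated kernels and bounds those kernels by four separate inductions [KS, Lemmas 3–5]. These give a stable tail bound, a tempered tail bound, a crude uniform bound, and a delicate uniform bound that decays with the number of steps. The series is then summed in two ways, one of which needs a further inequality [Sz, Lemma 9].

Related bounds come from energy methods:

- Chen and Kumagai [CK] and Chen, Kim and Kumagai [CKK] assume two-sided pointwise bounds on $f$. As noted in [KS], their estimates give $\phi(c|x-y|)$ with some $c<1$, which is weaker than the theorem when $\phi$ decays exponentially.
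- Barlow, Grigor'yan and Kumagai [BGK] obtain the untempered bound from a Nash inequality, using Davies' method and Meyer's decomposition.
- Kassmann and Weidner [KW] obtain it for coercive forms, using weighted $L^2$ estimates, a De Giorgi iteration, and a gluing of short and long jumps.
- The recent kinetic estimates of Auscher and Niebel [AN] also combine the methods of Nash, Davies and Meyer.

These methods cover settings not treated here, but they need much more machinery.

**What is new.** The contribution is the proof in Section 3. It has no iterated kernels, inductions, series estimates or functional inequalities, and no separate proof of the on-diagonal bound. It consists of one pointwise lemma and one comparison argument. No result of [KS] or [Sz] is used. Beyond basic analysis, the only result cited is the textbook Trotter–Kato theorem, which is used to let $\varepsilon\to0$ exactly as in [KS]. Section 4 shows that (A.1)(b) is unnecessary.

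**Credit for ideas.** The approximation by $\mathcal A_\varepsilon$ comes from [Sz, KS]. So do the splittings of the jump integral at a small multiple of $|x|$ and at distance $1$. Bounding a nonlocal operator at a maximum point by means of an integral norm is the nonlinear maximum principle of Córdoba–Córdoba [CC] and Constantin–Vicol [CV]. Silvestre [Si] and Imbert–Mouhot–Silvestre [IMS] combined barriers with integral bounds in this way for the Boltzmann equation. In place of their first contact point we truncate the solution by the barrier, so no continuity in space is needed.

## 3. The proof

The letter $C$ denotes constants depending only on $d,\alpha,M,c_1,\dots,c_4$. In particular, they do not depend on $\varepsilon$. Note that $c_1\ge1$.

### 3.1. Two elementary estimates

By (A.1), $f/\phi-f\le M(1-\phi)|x-y|^{-\gamma}$, where $\phi=\phi(|x-y|)$. Hence (A.4) gives
$$b_r(x)\ge c_4r^{-\alpha}-\beta\quad(r>0),\qquad\text{where }\ \beta=M\int\big(1-\phi(|\xi|)\big)|\xi|^{-\gamma}d\xi . \tag{1}$$
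Here $\beta\le C$, because $\phi=1$ on $[0,1]$.

Let $j=1$ if $\alpha<1$ and $j=2$ if $\alpha\ge1$, so that $j>\alpha$. If $F$ is $C^2$ near the ball $\{|y-x|\le r\}$, then for every $\varepsilon>0$
$$\Big|\int_{|y-x|\le r}\big(F(y)-F(x)\big)f_\varepsilon(x,y)\,dy\Big|\le C\,r^{j-\alpha}\sup_{|y-x|\le r}|D^jF(y)| . \tag{2}$$
Indeed, if $j=2$, (A.2) lets us subtract $\nabla F(x)\cdot(y-x)$ from $F(y)-F(x)$ without changing the integral. For either value of $j$, Taylor's formula then bounds the integrand by $M\sup|D^jF|\,|y-x|^{j-\gamma}$.

### 3.2. The barrier

Define the bounded integrable function
$$H_t(x)=\min\{\,t^{-\gamma/\alpha},\ |x|^{-\gamma},\ c_1g(x)\,\},\qquad t>0 .$$
A dot denotes the right derivative in $t$. Thus $\dot H_t(x)=-\frac\gamma\alpha t^{-1-\gamma/\alpha}$ if $H_t(x)=t^{-\gamma/\alpha}$, and $\dot H_t(x)=0$ otherwise.

**Lemma.** *There are constants $\kappa\in(0,\frac12]$ and $C$ with the following property. Let $\varepsilon,t>0$, and let $h$ be a Borel function with $0\le h\le H_t$. If $h(x)=H_t(x)\le(\kappa/\varepsilon)^\gamma$ at some point $x$, then*
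$$\mathcal A_\varepsilon h(x)\le\dot H_t(x)+C\,(1+\|h\|_1)\,H_t(x).$$

*Proof.* For $E\subset\mathbb R^d$ write $I(E)=\int_E(h(y)-h(x))f_\varepsilon(x,y)\,dy$. Let $\rho=\max\{t^{1/\alpha},|x|\}$, so that $H_t(x)=\min\{\rho^{-\gamma},c_1g(x)\}$.

**Case 1: $H_t(x)=\rho^{-\gamma}$.** Put $r=\kappa\rho$. The hypothesis $H_t(x)\le(\kappa/\varepsilon)^\gamma$ says that $r\ge\varepsilon$. So by (A.1) and (1),
$$I(|y-x|>r)\le Mr^{-\gamma}\|h\|_1-b_r(x)\rho^{-\gamma}
\le\big(M\kappa^{-\gamma}\|h\|_1+\beta\big)\rho^{-\gamma}-c_4\kappa^{-\alpha}\rho^{-\gamma-\alpha}.$$

Let $F$ be the constant $t^{-\gamma/\alpha}$ if $\rho=t^{1/\alpha}$, and let $F(y)=|y|^{-\gamma}$ otherwise. Then $h\le F$, with equality at $x$, and $|D^jF(y)|\le C\rho^{-\gamma-j}$ for $|y-x|\le\rho/2$. Since $r\le\rho/2$, (2) gives
$$I(|y-x|\le r)\le C_0\,\rho^{-\gamma-\alpha},$$
with $C_0$ independent of $\kappa$.

Fix $\kappa$ so small that $c_4\kappa^{-\alpha}\ge C_0+\gamma/\alpha$. Adding the two estimates and using $-\frac\gamma\alpha\rho^{-\gamma-\alpha}\le\dot H_t(x)$, we obtain
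$$\mathcal A_\varepsilon h(x)\le\dot H_t(x)+\big(M\kappa^{-\gamma}\|h\|_1+\beta\big)H_t(x). \tag{3}$$

**Case 2: $H_t(x)=c_1g(x)<\rho^{-\gamma}$.** Then $\dot H_t(x)=0$. Also $c_1\phi(|x|)<1=\phi(1)$, so $|x|>2$ by (a). Conditions (a) and (b) give, respectively,
$$g(x+\xi)\le2^\gamma c_1g(x)\quad(|\xi|\le1),\qquad\qquad |D^jg(y)|\le Cg(y)\quad(|y|>1).$$
We have $h\le c_1g$, with equality at $x$. We split $\mathbb R^d$ into three parts, and use (2) with $F=c_1g$ on the first, (A.1) on the second, and (c) on the third:
$$\begin{aligned}
I(|y-x|\le1)&\le C\sup_{|y-x|\le1}|D^jg(y)|\le Cg(x),\\
I(|y|\le1)&\le M\int_{|y|\le1}h(y)\,g(x-y)\,dy\le C\|h\|_1\,g(x),\\
I(|y|>1,\ |y-x|>1)&\le Mc_1\int_{|y|>1,\,|y-x|>1}g(y)\,g(x-y)\,dy\le Cg(x).
\end{aligned}$$
The sum is at most $C(1+\|h\|_1)H_t(x)$. ∎

### 3.3. Proof of (i)

Hypotheses (A.1)–(A.4) are preserved by translations, so it suffices to prove (i) at the origin. Fix $\varepsilon>0$ and write
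$$T_t=e^{t\mathcal A_\varepsilon},\qquad k=f_\varepsilon(0,\cdot),\qquad b=b_\varepsilon(0),\qquad \Lambda=\sup_xb_\varepsilon(x)<\infty .$$

**The density.** The operator $\mathcal A_\varepsilon+\Lambda$ preserves positivity, and $\mathcal A_\varepsilon1=0$. Hence $T_t$ is a positive contraction on $B_b$ with $T_t1=1$.

By (A.3) and Fubini's theorem, $\mathcal A_\varepsilon$ is also bounded in the $L^1$ norm, and $\int\eta\,\mathcal A_\varepsilon\psi=\int\psi\,\mathcal A_\varepsilon\eta$ for $\psi\in B_b$ and $\eta\in B_b\cap L^1$. The same identity then holds for $T_t$. Therefore
$$\frac d{dt}T_t\psi(0)=-b\,T_t\psi(0)+\int k\,T_t\psi=-b\,T_t\psi(0)+\int\psi\,T_tk .$$
Solving this scalar equation gives
$$T_t\psi(0)=e^{-bt}\psi(0)+\int\psi\,u_t,\qquad\text{where }\ u_t=\int_0^te^{-bs}\,T_{t-s}k\,ds . \tag{4}$$
The function $u$ satisfies
$$\dot u_t=\mathcal A_\varepsilon u_t+e^{-bt}k,\qquad 0\le u_t\le Mt\,\varepsilon^{-\gamma},\qquad\|u_t\|_1\le1 . \tag{5}$$
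The pointwise bound holds because $0\le k\le M\varepsilon^{-\gamma}$. The mass bound is (4) with $\psi=1$.

The function $s^{\gamma/\alpha}e^{-c_4s}$ is bounded on $(0,\infty)$. Taking $s=t\varepsilon^{-\alpha}$ and using (1), we bound the source term in (5):
$$e^{-bt}k\le Me^{\beta t}e^{-c_4t\varepsilon^{-\alpha}}\min\{\varepsilon^{-\gamma},g\}\le Ce^{\beta t}\min\{t^{-\gamma/\alpha},g\}\le Ce^{\beta t}H_t . \tag{6}$$

**The comparison.** Let $C_*$ be the larger of the constants $C$ in the Lemma and in (6). Put
$$K=\max\{2C_*,\ \beta,\ M\kappa^{-\gamma}\},\qquad a(t)=Kte^{Kt},\qquad w_t=a(t)H_t .$$
We claim that $u_t\le w_t$ for all $t>0$. Write
$$u_t=v_t+z_t,\qquad v_t=\min\{u_t,w_t\},\qquad z_t=(u_t-w_t)^+ .$$

Suppose that $z_t(x)>0$, and let $h=v_t/a(t)$. Then $0\le h\le H_t$, and (5) gives $\|h\|_1\le1/a(t)$ and
$$h(x)=H_t(x)<\frac{u_t(x)}{a(t)}\le\frac MK\,\varepsilon^{-\gamma}\le(\kappa/\varepsilon)^\gamma .$$
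So the Lemma applies to $h$. Multiply its conclusion by $a=a(t)$ and add (6). Since $\dot a=Ka+Ke^{Kt}$, we get at the point $x$
$$\mathcal A_\varepsilon v_t+e^{-bt}k\ \le\ a\dot H_t+C_*\big(a+1+e^{\beta t}\big)H_t\ \le\ a\dot H_t+\dot aH_t=\dot w_t .$$
By the equation in (5), it follows that
$$\dot u_t(x)-\dot w_t(x)\le\mathcal A_\varepsilon z_t(x)\le\Lambda\|z_t\|_\infty\qquad\text{whenever }z_t(x)>0 . \tag{7}$$

Let $m(t)=\sup_{0<s\le t}\|z_s\|_\infty$. By (5), $m(t)\le Mt\varepsilon^{-\gamma}$. For fixed $x$, the function $t\mapsto z_t(x)$ is locally Lipschitz on $(0,\infty)$ and tends to $0$ as $t\downarrow0$. For almost every $t$, its derivative equals $\dot u_t(x)-\dot w_t(x)$ if $z_t(x)>0$, and $0$ otherwise. Integrating (7) therefore gives
$$m(t)\le\Lambda\int_0^tm(s)\,ds .$$
By Gronwall's inequality $m\equiv0$, which proves the claim. Thus
$$u_t\le Kte^{Kt}H_t\le c_1Ke^{Kt}\min\{t^{-d/\alpha},\,tg\}.$$
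Together with (4), this is (i) with $C_1=c_1K$ and $C_2=K$. ∎

### 3.4. Proof of (ii)

We use the Trotter–Kato theorem in the following form. It is [EK, Chapter 1, Theorem 6.1], with the connecting maps taken to be the inclusion.

> Let $X$ be a closed subspace of a Banach space $Y$. Let $(P_t)$ be a strongly continuous contraction semigroup on $X$, whose generator $G$ has core $D$. Let $G_n$ be bounded operators on $Y$ with $\|e^{tG_n}\|\le1$ for all $t\ge0$. If $G_n\psi\to G\psi$ for all $\psi\in D$, then $e^{tG_n}\psi\to P_t\psi$ for all $\psi\in X$ and $t\ge0$.

For $\psi\in C_c^2$ and $0<\delta<\varepsilon$, (2) gives
$$\|\mathcal A_\delta\psi-\mathcal A_\varepsilon\psi\|_\infty\le C\varepsilon^{j-\alpha}\|D^j\psi\|_\infty .$$
So $\mathcal A_\varepsilon\psi\to\mathcal A\psi$ uniformly. (By (A.5) and dominated convergence, $\mathcal A_\varepsilon\psi\in C_\infty$. Hence $\mathcal A\psi\in C_\infty$, as (A.6) presupposes. This is the only role of (A.5).)

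By (A.6), the Trotter–Kato theorem applies with $X=C_\infty$, $Y=B_b$ and $D=C_c^2$. Thus $e^{t\mathcal A_\varepsilon}\psi\to P_t\psi$ for every $\psi\in C_\infty$. By (1), $e^{-tb_\varepsilon(x)}\to0$. Letting $\varepsilon\downarrow0$ in (i), we get
$$0\le P_t\psi(x)\le\int\psi(y)\,W_t(y-x)\,dy,\qquad0\le\psi\in C_\infty .$$
By the Riesz representation theorem, $\psi\mapsto P_t\psi(x)$ is integration against a measure dominated by $W_t(y-x)\,dy$. By the Radon–Nikodym theorem, this measure has a density $p(t,x,\cdot)$, which we may choose so that $0\le p(t,x,y)\le W_t(y-x)$ for every $y$. ∎

## 4. Two by-products

**Hypothesis (A.1)(b) can be dropped.** Fix a smooth probability density $\chi$ supported in the unit ball, and let $\Phi=\chi*\phi(|\cdot|)$. Condition (a) alone gives
$$c_1^{-1}\phi(|x|)\le\Phi(x)\le c_1\phi(|x|),\qquad|D\Phi(x)|+|D^2\Phi(x)|\le C\phi(|x|).$$
So $\tilde g(x)=c_1^2\Phi(x)|x|^{-\gamma}$ satisfies $c_1g\le\tilde g\le c_1^3g$ everywhere, and $|D^j\tilde g|\le Cg$ on $\{|x|>1\}$.

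Replace $c_1g$ by $\tilde g$ in the definition of $H_t$. In Case 2 of the Lemma we still have $|x|>2$, because $c_1g(x)\le\tilde g(x)<|x|^{-\gamma}$. The three estimates there hold with $F=\tilde g$ and larger constants. This was the only use of (b). The rest of the proof is unchanged and gives the Theorem with $C_1=c_1^3K$.

**The untempered case has no exponential factor.** If $\phi\equiv1$, then $\beta=0$ and we may take $c_1=1$, so Case 2 never occurs. By (3), the Lemma holds with $\|h\|_1$ in place of $1+\|h\|_1$. The comparison then works with $a(t)=Kt$, because the factor $C_*(a+1+e^{\beta t})$ becomes $2C_*\le\dot a$. Thus $C_2=0$, and we recover Theorems 1 and 2 of [Sz].
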